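\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Theorem}{Theorem}
\newenvironment{proof}{\noindent{\bf Proof.}\hskip2mm}{\quad$\Box$\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HB}{\mathbf{H}}
\newcommand{\EB}{\mathbf{E}}
\newcommand{\FB}{\mathbf{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\W}{\mathfrak{R}}

\begin{document}
\title{An Elementary Proof of Rigidity for the First Dirac Eigenvalue\\
 on Quaternionic K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 Kramer, Semmelmann and Weingart showed that equality in their estimate for
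 the Dirac operator on quaternionic K\"ahler manifolds characterizes the
 quaternionic projective space. We give a short proof of this theorem. Like
 theirs it starts from the quaternionic Killing equation, but it stays on the
 given manifold and uses no classification of holonomy groups. A lemma on
 polynomials splits the bundle $\HB\oplus\EB$, and the second Bianchi identity
 at a maximum point then shows that this bundle is flat.
\end{abstract}

\tableofcontents

\section{Introduction}

 Friedrich's inequality \cite{fri} bounds the eigenvalues of the Dirac operator
 on a compact spin manifold in terms of the scalar curvature. C.~B\"ar
 \cite{baer} described its limit case through the holonomy of the cone over
 the manifold. On K\"ahler manifolds there is a stronger inequality due to
 K.--D.~Kirchberg \cite{kir}, whose limit case in odd complex dimensions was
 reduced to B\"ar's work by A.~Moroianu \cite{mor}.

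 Let now $M^{4n}$, $n\geq 2$, be quaternionic K\"ahler, i.~e.~a connected
 Riemannian manifold with holonomy in $\Sp(1)\cdot\Sp(n)$. Its scalar curvature
 $\kappa$ is constant. For $M$ compact and spin with $\kappa>0$, W.~Kramer,
 U.~Semmelmann and G.~Weingart \cite{ksw1} obtained the bound
 $\lambda^2\geq\frac{\kappa}{4}\frac{n+3}{n+2}$, which is attained on $\HP^n$
 (cf.~\cite{mil}). In \cite{ksw2} they derived the differential equation
 satisfied by an eigenspinor in the limit case, leaving open which
 non--symmetric manifolds carry a solution. They answered this question in
 \cite{ksw3}:

 \begin{Theorem}
  Suppose that $\frac{\kappa}{4}\frac{n+3}{n+2}$ is the square of an eigenvalue
  of the Dirac operator on a compact quaternionic K\"ahler spin manifold
  $M^{4n}$ with scalar curvature $\kappa>0$. Then $M$ is isometric to $\HP^n$
  with its standard metric of scalar curvature $\kappa$.
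 \end{Theorem}

 The proof in \cite{ksw3} passes to an $\mathbf{SO}(3)$--bundle over $M$ and to
 the hyperk\"ahler cone over that bundle. It computes the Levi--Civita
 connections of both, compares spinor bundles and Clifford multiplications to
 obtain a parallel spinor on the cone, and concludes by Wang's theorem
 \cite{wang}, Berger's list and Gallot's theorem \cite{gal}. Since \cite{ksw2}
 treats the symmetric spaces, the theorem also follows from the much deeper
 LeBrun--Salamon conjecture, proofs of which have recently been announced
 (e.~g.~\cite{oai}, \cite{hlw}).

 The proof given here needs none of these constructions and results. Our
 starting point is the same as in \cite{ksw3}, namely the Killing equation of
 \cite{ksw2}. Apart from it and textbook facts we quote only the form of the
 curvature tensor of $M$ and the simple connectivity of $M$. We work with a
 connection on the bundle $\FB=\HB\oplus\EB$ whose curvature is the
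 hyperk\"ahler part $\W$ of the curvature of $M$. The eigenspinor gives a
 parallel section of $\Lambda^n\FB$, so the holonomy of $\FB$ lies in a proper
 subgroup of $\Sp(n+1)$. If $\W\neq 0$, the total symmetry of $\W$ forces this
 subgroup to be reducible (Proposition \ref{reducible}). But on a compact
 manifold a parallel splitting of $\FB$ implies $\W=0$ (Proposition
 \ref{flat}).

 Each step has antecedents. The connection on $\FB$ corresponds to the
 Levi--Civita connection of Swann's cone \cite{swann}. That the Killing
 equation comes from the action of $\mathfrak{sp}(n+1)$ on $n$--vectors was
 observed in \cite[Section 5]{ksw3}; we verify this directly in Lemma
 \ref{parallel}. Proposition \ref{reducible} belongs to the classical theory of
 prolongations of linear Lie algebras (cf.~\cite{kn}, \cite{gqs}, and
 \cite{galaev} for its use in holonomy theory). From there we borrow the
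 Nullstellensatz argument, and we replace the structure theory by a maximum
 argument combined with a device of Gordan and Noether \cite{gn}, vector fields
 with straight integral curves. Proposition \ref{flat} takes the place of
 Gallot's theorem. It is close to the characterizations of $\HP^n$ by special
 vector fields in the kernel of $\W$ in \cite{am} and \cite{dp}. All three
 steps are proved in full below.

\section{Quartics and Subgroups of the Symplectic Group}\label{algebra}

 Let $F$ be a complex vector space with a symplectic form $\sigma$ and a
 conjugate linear map $J$ such that $J^2=-1$,
 $\sigma(Ja,Jb)=\overline{\sigma(a,b)}$, and $\sigma(a,Jb)$ is a positive
 definite hermitian product. We write $\Sp(F)$ for the compact connected group
 preserving $\sigma$ and $J$, and call a complex subspace quaternionic if it is
 $J$--invariant. The complexified Lie algebra of $\Sp(F)$ is $\Sym^2F$, with
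 conjugation $ab\mapsto Ja\,Jb$ and action
 $$
  (ab)\,y\;=\;\sigma(a,y)\,b+\sigma(b,y)\,a\,.
 $$
 We identify $a\in F$ with the function $\sigma(a,\cdot)$, so that $\Sym^kF$
 consists of the homogeneous polynomials of degree $k$ on $F$. The hamiltonian
 vector field $V_p$ of a polynomial $p$ and the Poisson bracket are given by
 $$
  dp=\sigma(V_p,\cdot)\,,\qquad \{p,q\}=\sigma(V_p,V_q)=-dq(V_p)\,.
 $$
 For quadratic $p$ the field $V_p$ is the endomorphism defined above, and on
 $\Sym^2F$ the Poisson bracket is the Lie bracket. The conjugation of $\Sym^2F$
 extends to all polynomials by $\bar p(y):=\overline{p(Jy)}$.

 Fix a closed connected subgroup $G\subset\Sp(F)$ with complexified Lie algebra
 $\g\subset\Sym^2F$. For $k\geq 2$ put
 $$
  \g_k\;:=\;\{\,p\in\Sym^kF:\ \text{all derivatives of $p$ of order $k-2$ lie
  in }\g\,\}\,.
 $$
 These spaces are stable under $p\mapsto\bar p$, since $\g$ is. Moreover
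 \begin{equation}\label{graded}
  \{\g_k,\g_l\}\;\subset\;\g_{k+l-2}\,.
 \end{equation}
 Indeed, a derivative of order $k+l-4$ of $\{p,q\}$ is a sum of brackets of
 derivatives of $p$ and $q$ whose degrees add up to $4$. For degrees $2,2$ such
 a bracket lies in $[\g,\g]$, for degrees $1,3$ it is a first derivative of an
 element of $\g_3$, and for degrees $0,4$ it vanishes.

 \begin{Lemma}\label{square}
  If $\g_4\neq 0$, then $a^2\in\g$ for some $a\neq 0$ in $F$.
 \end{Lemma}
 \begin{proof}
 Suppose not. A linear form $\ell$ on $\Sym^2F$ is the same as a homogeneous
 second order differential operator with constant coefficients; its symbol is
 the quadric $a\mapsto\frac12\ell(a^2)$. If $\ell$ vanishes on $\g$, this
 operator annihilates every $\g_k$. By assumption the symbols of these $\ell$
 have no common zero except $0$. By the Nullstellensatz the ideal they generate
 contains all homogeneous operators of order $k$ for large $k$, and then
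 $\g_k=0$.

 Let $k\geq 4$ be maximal with $\g_k\neq 0$, and choose $0\neq p\in\g_k$. As
 $2k-3>k$, (\ref{graded}) gives
 $\{p,\partial_vp\}=\{p,\partial_v\bar p\}=0$ for all $v\in F$. Thus the first
 derivatives of $p$ and $\bar p$ are constant along the integral curves of
 $V_p$. In particular $V_p$ is constant along them, so they are straight lines,
 and
 $$
  (\partial_v\bar p)\big(y+t\,V_p(y)\big)\;=\;(\partial_v\bar p)(y)\,.
 $$
 The coefficient of $t^{k-1}$ shows that all first derivatives of $\bar p$
 vanish at the point $V_p(y)$. By homogeneity $\bar p(V_p(y))=0$ for every
 $y\in F$.

 Now let $y$ be a maximum point of $|p|$ on the unit sphere. Then $dp_y$
 vanishes on the hermitian complement of $y$, which is the kernel of
 $\sigma(Jy,\cdot)$, whereas $dp_y(y)=k\,p(y)\neq 0$. Hence $V_p(y)=c\,Jy$ with
 $c\neq 0$, and $\bar p(V_p(y))=c^k\,\overline{p(-y)}\neq 0$, a contradiction.
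 \end{proof}

 \begin{Proposition}\label{reducible}
  If $\g_4\neq 0$ and $G\neq\Sp(F)$, then $G$ preserves a quaternionic subspace
  $U\neq 0,F$.
 \end{Proposition}
 \begin{proof}
 Take $a$ as in Lemma \ref{square} and let $U$ be the complex span of the orbit
 $Ga$. The conjugate $(Ja)^2$ lies in $\g$ and maps $a$ to a non--zero multiple
 of $Ja$. So $Ja\in U$, the space $U$ is quaternionic, and $\sigma|_U\neq 0$.
 The real analytic function $\sigma(ga,g'a)$ on the connected manifold
 $G\times G$ is therefore non--zero on a dense set. Since
 $$
  4\,\sigma(ga,g'a)\;(ga)(g'a)\;=\;\big[(ga)^2,(g'a)^2\big]\;\in\;\g\,,
 $$
 continuity gives $(ga)(g'a)\in\g$ for all $g,g'\in G$. Thus
 $\Sym^2U\subset\g\neq\Sym^2F$, and so $U\neq F$.
 \end{proof}

\section{The Geometry of the Bundle $\HB\oplus\EB$}

 From now on $M^{4n}$ is a compact quaternionic K\"ahler manifold of positive
 scalar curvature, scaled so that $\kappa=16n(n+2)$. It is simply connected
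 (cf.~\cite{sala}). As usual $TM^\C=\HB\otimes\EB$ with metric
 $\sigma_H\otimes\sigma_E$ and real structure $J\otimes J$, where $\HB$ and
 $\EB$ are associated to the defining representations of $\Sp(1)$ and $\Sp(n)$.
 The fibres of
 $$
  \FB\;:=\;\HB\oplus\EB\,,\qquad\sigma:=\sigma_H+\sigma_E\,,
 $$
 are spaces of the kind considered in Section \ref{algebra}. The transition
 functions of $\FB$ are defined only up to sign. This does not affect
 $\End\FB$ or the parallel transport of subspaces.

 By Alekseevskii's description of the curvature tensor (\cite{alek},
 \cite{sala}; we use the normalization of \cite[Section 2.2]{ksw2}) there is a
 section $\W$ of $\Sym^4\EB^*$ such that the Levi--Civita connection $\nabla$
 has curvature
 \begin{equation}\label{curv}
  R_{h\otimes e,\,h'\otimes e'}\;=\;
  -2\,\big(\sigma(e,e')\,hh'+\sigma(h,h')\,ee'\big)
  \;+\;\sigma(h,h')\,\W_{e,e'}\,,
 \end{equation}
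 where $\sigma(\W_{a,b}\,c,\cdot):=\W(a,b,c,\cdot)$. The first term is the
 curvature tensor of $\HP^n$. We extend $\W$ to a symmetric form on $\FB$ which
 vanishes as soon as one argument lies in $\HB$.

 Map $TM^\C$ into $\Sym^2\FB$ by
 $X=h\otimes e\mapsto\widehat X:=\sqrt2\,he$, and define
 $$
  \nabla^F_X\;:=\;\nabla_X+\widehat X\,.
 $$
 For real $X$ the element $\widehat X$ is real, so $\nabla^F$ preserves
 $\sigma$ and $J$. As $\nabla$ is torsion free, the curvature of $\nabla^F$ is
 $R^F_{X,Y}=R_{X,Y}+[\widehat X,\widehat Y]$. Because
 $[he,h'e']=\sigma(e,e')\,hh'+\sigma(h,h')\,ee'$, the commutator cancels the
 first term of (\ref{curv}):
 \begin{equation}\label{curvF}
  R^F_{h\otimes e,\,h'\otimes e'}\;=\;\sigma(h,h')\,\W_{e,e'}\,.
 \end{equation}

 \begin{Proposition}\label{flat}
  If $\FB$ has a $\nabla^F$--parallel quaternionic subbundle other than $0$ and
  $\FB$, then $\W=0$.
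 \end{Proposition}
 \begin{proof}
 We identify a real tangent vector $X$ with $\widehat X|_{\HB}$. This is a
 $\nabla$--parallel isomorphism from $TM$ onto the bundle of linear maps
 $\HB\to\EB$ commuting with $J$. The orthogonal projection $P$ onto the given
 subbundle is hermitian and commutes with $J$. With respect to $\HB\oplus\EB$
 we can therefore write
 $$
  \widehat X=\begin{pmatrix}0&-X^*\\X&0\end{pmatrix},\qquad
  P=\begin{pmatrix}u&\xi^*\\\xi&A\end{pmatrix}
 $$
 with a real function $u$, a vector field $\xi$ and an endomorphism $A$ of
 $\EB$. The equations $\nabla_XP=[P,\widehat X]$ and $P^2=P$ give
 $du(X)=\xi^*X+X^*\xi$ and
 \begin{equation}\label{xi}
  \nabla_X\xi=AX-uX\,,\qquad\xi^*\xi=u(1-u)\,,\qquad du(\xi)=2u(1-u)\,.
 \end{equation}

 Being parallel, $P$ commutes with the curvature, i.~e.~with all $\W_{a,b}$.
 Since $\W$ is totally symmetric,
 $$
  \W_{Pa,b}\,c\;=\;\W_{c,b}\,Pa\;=\;P\,\W_{c,b}\,a\;=\;P\,\W_{a,b}\,c\,.
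 $$
 For $a\in\HB$ this says $\W_{\xi a,b}=0$, and for $a\in\EB$ it says
 $\W_{Aa,b}=P\,\W_{a,b}$. As a tensor $\xi$ lies in $\HB\otimes\xi(\HB)$, and
 $X\mapsto AX$ is $\id\otimes A$. Hence by (\ref{curvF})
 $$
  R^F_{\xi,Y}=0\,,\qquad R^F_{AX,Y}=R^F_{X,AY}=P\,R^F_{X,Y}\,.
 $$
 We insert the derivative of the first equation into the second Bianchi
 identity and use (\ref{xi}):
 \begin{align*}
  (\nabla^F_\xi R^F)_{X,Y}
  &\;=\;-(\nabla^F_XR^F)_{Y,\xi}-(\nabla^F_YR^F)_{\xi,X}\\
  &\;=\;-R^F_{\nabla_X\xi,\,Y}-R^F_{X,\,\nabla_Y\xi}
   \;=\;-2\,(P-u)\,R^F_{X,Y}\,.
 \end{align*}
 Consequently the $\End\FB$--valued $2$--form $\Theta:=(1-u)\,PR^F$ satisfies
 $$
  \nabla^F_\xi\Theta\;=\;-2u(1-u)\,PR^F-2(1-u)^2\,PR^F\;=\;-2\,\Theta\,.
 $$
 So the derivative of $|\Theta|^2$ along $\xi$ is $-4|\Theta|^2$. At a maximum
 point of $|\Theta|^2$ this derivative is zero, whence $\Theta=0$ on $M$. The
 same argument for $\id-P$ gives $u\,(\id-P)R^F=0$. Thus $R^F=0$ wherever
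 $u(1-u)\neq 0$.

 These points are dense. Indeed, if $u(1-u)$ vanished on a non--empty open set,
 then (\ref{xi}) would give $\xi=0$ and $A=u\,\id$ there. So $P=u\,\id$ would
 be $0$ or $\id$, which is excluded.
 \end{proof}

\section{Quaternionic Killing Spinors}

 Let $\iota_a$ denote contraction with $\sigma(a,\cdot)$ on $\Lambda\FB$, so
 that $ab\in\Sym^2\FB$ acts as $a\wedge\iota_b+b\wedge\iota_a$. The bivectors
 $L_H$ and $L_E$ dual to $\sigma_H$ and $\sigma_E$ are $\nabla$--parallel and
 satisfy
 $$
  \iota_hL_H=-h\,,\qquad\iota_eL_E=-e\,,\qquad h\wedge h'=\sigma(h,h')\,L_H
  \qquad(h,h'\in\HB,\ e\in\EB)\,.
 $$
 For $\omega$ in the primitive part $\Lambda^s_\circ\EB$ of $\Lambda^s\EB$ put
 $e\wedge_\circ\omega:=e\wedge\omega-\frac{1}{n-s+1}L_E\wedge\iota_e\omega$.

 Assume that $M$ is spin. Its spinor bundle is the sum of the bundles
 $\mathbf S_r=\Sym^r\HB\otimes\Lambda^{n-r}_\circ\EB$, and the Dirac operator
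 maps sections of $\mathbf S_0$ to sections of $\mathbf S_1$. Together with
 $\mathbf S_0$ the bundle $\Lambda^n\FB$ is globally defined, and we embed
 $\mathbf S_1$ into it by $h\otimes\omega\mapsto h\wedge\omega$.

 The result we take from \cite[Section 4]{ksw2} is the following. An eigenspinor
 with eigenvalue $\lambda$, where
 $\lambda^2=\frac\kappa4\frac{n+3}{n+2}=4n(n+3)$, is a section $\psi_0+\psi_1$
 of $\mathbf S_0\oplus\mathbf S_1$, and there is a section $\psi_-$ of
 $\Lambda^{n-2}_\circ\EB$ such that the {\it quaternionic Killing equation}
 holds:
 \begin{equation}\label{killing}
 \begin{aligned}
  \tfrac1{\sqrt2}\,\nabla_{h\otimes e}\,\psi_0
   &\;=\;-\tfrac{\lambda}{n+3}\;e\wedge_\circ\iota_h\psi_1\,,\\
  \tfrac1{\sqrt2}\,\nabla_{h\otimes e}\,\psi_1
   &\;=\;-\tfrac{\lambda}{4n}\;h\wedge\iota_e\psi_0
    +\tfrac{3\lambda}{2(n+3)}\;h\wedge(e\wedge_\circ\psi_-)\,,\\
  \tfrac1{\sqrt2}\,\nabla_{h\otimes e}\,\psi_-
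   &\;=\;-\tfrac{\lambda}{4n}\;\iota_e\iota_h\psi_1\,.
 \end{aligned}
 \end{equation}
 The component $\psi_1$ does not vanish identically, because a section of
 $\mathbf S_0$ cannot be an eigenspinor for $\lambda\neq 0$.

 \begin{Lemma}\label{parallel}
  Put $c:=\frac{\lambda}{4n}=\frac{n+3}{\lambda}$, $\gamma:=-c^{-1}\psi_-$ and
  $\alpha:=c\,\psi_0-\frac12L_E\wedge\gamma$. Then
  $$
   \phi\;:=\;\alpha+\psi_1+L_H\wedge\gamma
  $$
  is a $\nabla^F$--parallel section of $\Lambda^n\FB$. At no point $x$ is
  $\phi_x$ fixed by the whole group $\Sp(\FB_x)$.
 \end{Lemma}
 \begin{proof}
 We have $\iota_e\alpha=c\,\iota_e\psi_0+\frac12e\wedge\gamma
 -\frac12L_E\wedge\iota_e\gamma$. Writing out $\wedge_\circ$ in
 (\ref{killing}), with $s=n-1$ and $s=n-2$, therefore gives the left column
 below. The right column is the action of $he=h\wedge\iota_e+e\wedge\iota_h$.
 \begin{align*}
  \tfrac1{\sqrt2}\nabla_{h\otimes e}\,\alpha
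   &=-e\wedge\iota_h\psi_1\,,
  &(he)\,\alpha&=h\wedge\iota_e\alpha\,,\\
  \tfrac1{\sqrt2}\nabla_{h\otimes e}\,\psi_1
   &=-h\wedge\iota_e\alpha-h\wedge e\wedge\gamma\,,
  &(he)\,\psi_1&=e\wedge\iota_h\psi_1-L_H\wedge\iota_e\iota_h\psi_1\,,\\
  \tfrac1{\sqrt2}\nabla_{h\otimes e}(L_H\wedge\gamma)
   &=L_H\wedge\iota_e\iota_h\psi_1\,,
  &(he)(L_H\wedge\gamma)&=h\wedge e\wedge\gamma\,.
 \end{align*}
 The six expressions add up to zero, i.~e.~$\nabla^F\phi=0$.

 The element $(-\id_H)\oplus\id_E$ of $\Sp(\FB_x)$ sends $\phi$ to
 $\phi-2\psi_1$. This proves the second assertion at a point where
 $\psi_1\neq 0$, and by parallel transport it holds everywhere.
 \end{proof}

\section{Proof of the Theorem}

 \setcounter{Theorem}{0}
 \begin{Theorem}
  Suppose that $\frac{\kappa}{4}\frac{n+3}{n+2}$ is the square of an eigenvalue
  of the Dirac operator on a compact quaternionic K\"ahler spin manifold
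  $M^{4n}$ with scalar curvature $\kappa>0$. Then $M$ is isometric to $\HP^n$
  with its standard metric of scalar curvature $\kappa$.
 \end{Theorem}
 \begin{proof}
 The statement is invariant under scaling, so let $\kappa=16n(n+2)$, and take
 $\phi$ from Lemma \ref{parallel}. Assume that $\W\neq 0$ at some point $x$.
 Let $G$ be the identity component of the stabilizer of $\phi_x$ in
 $\Sp(\FB_x)$. It is a proper subgroup by Lemma \ref{parallel}.

 The curvature of $\nabla^F$ annihilates the parallel section $\phi$, so by
 (\ref{curvF}) all $\W_{a,b}$ lie in the complexified Lie algebra $\g$ of $G$.
 In the identification of Section \ref{algebra} they are the second derivatives
 of the non--zero quartic $\frac1{24}\W(y,y,y,y)$. Hence $\g_4\neq 0$, and by
 Proposition \ref{reducible} the group $G$ preserves a quaternionic subspace
 $U\neq 0,\FB_x$.

 Since $M$ is simply connected, the holonomy group of $\nabla^F$ at $x$ is
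 connected. It fixes $\phi_x$, so it lies in $G$ (up to the sign ambiguity of
 $\FB$) and preserves $U$. Thus $U$ extends to a parallel quaternionic
 subbundle, and Proposition \ref{flat} gives $\W=0$, contrary to our
 assumption.

 Therefore $\W$ vanishes identically. By (\ref{curv}) the curvature tensor of
 $M$ is parallel and equal to that of $\HP^n$. Both manifolds are complete and
 simply connected, so they are isometric by Cartan's theorem.
 \end{proof}

\begin{thebibliography}{99}
\bibitem{alek} D.~V.~Alekseevskii, {\it Riemannian spaces with exceptional
 holonomy groups}, Funct. Anal. Appl. {\bf 2} (1968), 97--105.
\bibitem{am} D.~V.~Alekseevsky, S.~Marchiafava, {\it Transformations of a
 quaternionic K\"ahler manifold}, C.~R. Acad. Sci. Paris {\bf 320} (1995),
 703--708.
\bibitem{baer} C.~B\"ar, {\it Real Killing spinors and holonomy}, Comm. Math.
 Phys. {\bf 154} (1993), 509--521.
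\bibitem{dp} L.~David, M.~Pontecorvo, {\it A characterization of quaternionic
 projective space by the conformal--Killing equation}, arXiv:0804.3889.
\bibitem{fri} Th.~Friedrich, {\it Der erste Eigenwert des Dirac--Operators
 einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer
 Skalarkr\"ummung}, Math. Nachr. {\bf 97} (1980), 117--146.
\bibitem{galaev} A.~S.~Galaev, {\it About the classification of the holonomy
 algebras of Lorentzian manifolds}, arXiv:1211.5965.
\bibitem{gal} S.~Gallot, {\it \'Equations diff\'erentielles caract\'eristiques
 de la sph\`ere}, Ann. Sci. \'Ec. Norm. Sup. {\bf 12} (1979), 235--267.
\bibitem{gn} P.~Gordan, M.~Noether, {\it Ueber die algebraischen Formen, deren
 Hesse'sche Determinante identisch verschwindet}, Math. Ann. {\bf 10} (1876),
 547--568.
\bibitem{gqs} V.~Guillemin, D.~Quillen, S.~Sternberg, {\it The classification
 of the irreducible complex algebras of infinite type}, J. Analyse Math.
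 {\bf 18} (1967), 107--112.
\bibitem{hlw} Z.~Hu, K.~Liu, X.~Wan, {\it Transverse rational curves and the
 LeBrun--Salamon conjecture}, arXiv:2610.10410.
\bibitem{kir} K.--D.~Kirchberg, {\it An estimation for the first eigenvalue of
 the Dirac operator on closed K\"ahler manifolds of positive scalar curvature},
 Ann. Global Anal. Geom. {\bf 4} (1986), 291--325.
\bibitem{kn} S.~Kobayashi, T.~Nagano, {\it On filtered Lie algebras and
 geometric structures I--III}, J. Math. Mech. {\bf 13} (1964) and {\bf 14}
 (1965).
\bibitem{ksw1} W.~Kramer, U.~Semmelmann, G.~Weingart, {\it Eigenvalue estimates
 for the Dirac operator on quaternionic K\"ahler manifolds}, Math. Z. {\bf 230}
 (1999), 727--751; dg-ga/9703021.
\bibitem{ksw2} W.~Kramer, U.~Semmelmann, G.~Weingart, {\it Quaternionic Killing
 spinors}, Ann. Global Anal. Geom. {\bf 16} (1998), 63--87; dg-ga/9706017.
\bibitem{ksw3} W.~Kramer, U.~Semmelmann, G.~Weingart, {\it The first eigenvalue
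 of the Dirac operator on quaternionic K\"ahler manifolds}, Comm. Math. Phys.
 {\bf 199} (1998), 327--349; dg-ga/9709014.
\bibitem{mil} J.--L.~Milhorat, {\it Spectre de l'op\'erateur de Dirac sur les
 espaces projectifs quaternioniens}, C.~R. Acad. Sci. Paris {\bf 314} (1992),
 69--72.
\bibitem{mor} A.~Moroianu, {\it La premi\`ere valeur propre de l'op\'erateur de
 Dirac sur les vari\'et\'es k\"ahl\'eriennes compactes}, Comm. Math. Phys.
 {\bf 169} (1995), 373--384.
\bibitem{oai} OpenAI, {\it Contact Fano manifolds and the LeBrun--Salamon
 conjecture}, preprint (2026), github.com/openai/math.
\bibitem{sala} S.~Salamon, {\it Quaternionic K\"ahler manifolds}, Invent. Math.
 {\bf 67} (1982), 143--171.
\bibitem{swann} A.~Swann, {\it HyperK\"ahler and quaternionic K\"ahler
 geometry}, Math. Ann. {\bf 289} (1991), 421--450.
\bibitem{wang} M.~Wang, {\it Parallel spinors and parallel forms}, Ann. Global
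 Anal. Geom. {\bf 7} (1989), 59--68.
\end{thebibliography}
\end{document}
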